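\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ve}{\varepsilon}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[3D reflection equation from $U_q(sl_3)$]
{An Elementary Proof of the 3D Reflection Equation\\
for the Symmetric Butterfly Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Inoue and Kuniba that their
operators $R$ and $K$, made of four and ten quantum dilogarithms, solve the
three-dimensional reflection equation. A gauge transformation removes all the
parameters. Each operator then becomes a monomial operator between two
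$q$-exponentials of generators of $U_q(sl_2)$, and the equation follows from
one linear intertwining relation in $U_q(sl_3)$. Neither cluster algebras nor
computer calculations are needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Background}

The three-dimensional reflection equation (3DRE) of Isaev and Kulish
\cite{IK97} accompanies the tetrahedron equation \cite{Z80} when a boundary
is present. We study it in the form
\begin{equation}\label{3dre}
R_{124}K_{1356}R_{178}R_{258}K_{2379}K_{4689}R_{457}
=R_{457}K_{4689}K_{2379}R_{258}R_{178}K_{1356}R_{124}.
\end{equation}
Kuniba and Okado \cite{KO12} solved it by means of quantized coordinate rings,
and Inoue, Kuniba and Terashima \cite{IKT} by means of quantum cluster algebras.
Inoue and Kuniba \cite{IK} recently generalized the latter solution. They used
the symmetric butterfly quiver to find a partner $K$ for the $R$-operator of
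\cite{IKSTY}.

For this pair, each side of \eqref{3dre} contains $46$ quantum dilogarithms.
The proof in \cite{IK}, the only earlier one known to us, compares two
sequences of $46$ tropical mutations of a quiver with $22$ vertices. It lifts
the result by the synchronicity and extension theorems of cluster theory. It
also needs separate calculations for the monomial parts, and linear systems in
$46$ and $92$ unknowns to show that the series exist. Here we prove the same
theorem, for all admissible parameters, from the difference equation of the
quantum dilogarithm. Only the definitions are taken from \cite{IK}.

\subsection{The operators and the theorem}

Attach to each site $m=1,\ldots,9$ variables $u_m,w_m$ with
\[
[u_m,w_n]=\hbar\gamma_m\delta_{mn},\qquad [u_m,u_n]=[w_m,w_n]=0,
\]
where $\gamma_m=2$ for $m=3,6,9$ and $\gamma_m=1$ otherwise. Suppose that
$q=\e^\hbar$ is not a root of unity. The quantum dilogarithm and its difference
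equation are
\begin{equation}\label{Psi}
\Psi_q(U)=\sum_{n\ge0}\frac{(-qU)^n}{(1-q^2)(1-q^4)\cdots(1-q^{2n})},
\qquad \Psi_q(q^2U)=(1+qU)\Psi_q(U).
\end{equation}
In $R_{ijk}$ and $K_{ijkl}$ the indices always run over the four triples and
three quadruples in \eqref{3dre}. The complex parameters $a_m,b_m,c_m,d_m,e_m$
are required to obey
\begin{equation}\label{cd}
\begin{gathered}
a_m+b_m+c_m+d_m+e_m=0\ \text{ for all }m,\qquad a_m=c_m\ \text{ if }\gamma_m=1,\\
c_j-a_j=c_k+c_i,\quad c_l-a_l=c_k-c_i\quad\text{for each }K_{ijkl}.
\end{gathered}
\end{equation}
Put $\theta_m=(b_m-d_m)/2$ and $\theta_{mn}=\theta_m-\theta_n$, and define
$a_{mn}$, $e_{mn}$ likewise. With $y_m=2u_m+e_m$, set
\begin{equation}\label{z}
\begin{gathered}
z_1=u_i+u_k+w_i-w_j+w_k-b_i-c_j-d_k,\\
z_2=u_j+u_l+w_j-2w_k+w_l-a_k-b_j-d_l,\\
z_3=z_1-y_k,\quad z_4=y_j-z_2,\quad z_5=y_i-z_1,\quad
z_6=z_2+z_3-y_l,\quad z_7=z_4+z_5+y_k.
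\end{gathered}
\end{equation}
In this notation the operators of \cite[\S6.5]{IK} are\footnote{In
\cite[(1.7)]{IK} the factor $P_{ijk}$ of \eqref{R} is moved two places to the
left. This turns the last exponent into $-d_i-a_j-b_k+u_i+u_k+w_i-w_j+w_k$. The
opposite sign of $w_i-w_j+w_k$ printed there is a misprint. We use the form that
defines $R$ in \cite[\S4]{IK} and enters \cite[Th.~6.6]{IK}.}
\begin{align}
R_{ijk}&=\Psi_q(\e^{z_1})^{-1}\Psi_q(\e^{z_5})\Psi_q(\e^{z_3})^{-1}
\Psi_q(\e^{z_5+y_j})\,P_{ijk},\label{R}\\
K_{ijkl}&=\Psi_q(\e^{z_1})^{-1}\Psi_{q^2}(\e^{z_2})^{-1}\Psi_q(\e^{z_3})^{-1}
\Psi_{q^2}(\e^{z_4})\Psi_q(\e^{z_5})\nonumber\\
&\quad\cdot\Psi_{q^2}(\e^{z_3+z_6})^{-1}\Psi_q(\e^{z_6})^{-1}
\Psi_{q^2}(\e^{z_4})^{-1}\Psi_q(\e^{z_7})\Psi_{q^2}(\e^{z_2})\,P^K_{ijkl},
\label{K}\\
P_{ijk}&=\e^{\frac1\hbar(u_k-u_j)w_i}\,
\e^{\frac{e_{jk}}{2\hbar}(w_k-w_j-w_i)}\,
\e^{-\frac{\theta_{jk}}{\hbar}(u_i-u_j)}\rho_{jk},\nonumber\\
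P^K_{ijkl}&=\e^{\frac1{2\hbar}\{(u_j-u_l)(a_{jl}-2w_i)-2\theta_{jl}(u_i-u_k)
-\frac12e_{jl}(w_j-w_l)\}}\rho_{jl}.\nonumber
\end{align}
The transposition $\rho_{mn}$ interchanges $(u_m,w_m)$ with $(u_n,w_n)$ and does
not act on parameters.

Order the sites partially by $1\prec 2,4\prec 3,5,6,7,8,9$. Let $N$ be the group
generated by $\C^\times$, the exponentials of linear forms in the $u_m,w_m$, and
$\e^{\pm u_mw_n/\hbar}$ $(m\succ n)$, with the Baker--Campbell--Hausdorff
product. Let $S$ be the group of permutations of the sites that preserve $\prec$
and $\gamma$. The factors $P$ and $P^K$ lie in $N\rtimes S$. Moving them to the
right splits each side of \eqref{3dre} into a \emph{dilogarithm part} and a
\emph{monomial part}.

\begin{theorem}[{Inoue--Kuniba \cite[Th.~6.6]{IK}}]\label{th:main}
If \eqref{cd} holds, then \eqref{R} and \eqref{K} satisfy \eqref{3dre}. More
precisely, the two dilogarithm parts are well-defined formal Laurent series in
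$\e^{u_m},\e^{w_m}$ and are equal, and the two monomial parts are equal in
$N\rtimes S$.
\end{theorem}

\subsection{Method}

We first reduce to the case where all parameters vanish. The main observation is
that $R$ and $K$ then have the same shape: up to a transposition, each equals
\[
L_i(T)=\Psi_q(\e^{u_i+w_i}E)^{-1}\,\e^{-Hw_i/\hbar}\,\Psi_q(\e^{u_i+w_i}F),
\]
where $T=(E,F,H)$ represents $U_q(sl_2)$ on the remaining two or three sites.
Operators with the same $i$ multiply by the coproduct $*$ of triples. The 3DRE
thereby becomes
\begin{equation}\label{LM}
L_1(T_{24}*T_1)\,M=M\,L_1(T_2*T_{24}),\qquad M=L_4(T_2)L_2(T_1),
\end{equation}
where $T_1,T_2$ generate $U_q(sl_3)$ on the sites $3,5,6,7,8,9$. So it is enough
that $M$ intertwines two triples. Thanks to a symmetry, the only real task is to
move one three-term expression through $M$.

Several ingredients have precedents. The operator $L_i(T)$ is a version of the
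group element of quantum $SL_2$ of Fronsdal and Galindo \cite{FrG}, and Lemma
\ref{le:fus} is its group-like property, proved as in Morozov and Vinet
\cite[\S\S2.3, 3]{MV}. Merging quantum dilogarithms into $q$-exponentials of
Chevalley generators is familiar from work on universal $R$-matrices
\cite{KaV,SS,Ip}. Solutions of the tetrahedron equation that are conjugate to
their monomial part appear in Bytsko and Volkov \cite{BV}. The intertwining
relation was suggested by the description of the Fock space solutions as
transition matrices of PBW bases \cite{S08,KOY}. Every fact we use is proved
below.

\subsection{Outline of the paper}

In \S\ref{sec:basic} we show that both sides of \eqref{3dre} exist and collect
three identities for $\Psi_q$. In \S\ref{sec:gauge} we remove the parameters. In
\S\ref{sec:sl2} we bring $R$ and $K$ to the form $L_i(T)$. In \S\ref{sec:sl3} we
prove \eqref{LM} and the theorem.

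\section{Basics of the $q$-Weyl algebra and the quantum dilogarithm}
\label{sec:basic}

\subsection{Well-definedness of the two sides}

The $q$-Weyl algebra $\W$ has the basis $\e^\alpha$, where $\alpha$ runs over
the integer combinations of the $u_m,w_m$, and the product
$\e^\alpha\e^\beta=\e^{[\alpha,\beta]/2}\e^{\alpha+\beta}$. We write
$\Ad(g)X=gXg^{-1}$. From $\Ad(\e^X)=\e^{\mathrm{ad}X}$ one reads off
\begin{align}
\Ad(P_{ijk})&:\begin{cases}
u_i\mapsto u_i+u_j-u_k+\frac12e_{jk},\quad u_j\mapsto u_k-\frac12e_{jk},\quad
u_k\mapsto u_j+\frac12e_{jk},\\
w_i\mapsto w_i-\theta_{jk},\quad w_j\mapsto w_i+w_k,\quad
w_k\mapsto w_j-w_i+\theta_{jk},
\end{cases}\label{AdP}\\
\Ad(P^K_{ijkl})&:\begin{cases}
u_i\mapsto u_i+u_j-u_l+\frac12e_{jl},\quad u_j\mapsto u_l-\frac12e_{jl},\quad
u_l\mapsto u_j+\frac12e_{jl},\\
w_i\mapsto w_i-\theta_{jl},\quad w_j\mapsto w_l+2w_i-a_{jl}-\theta_{jl},\\
w_k\mapsto w_k+\theta_{jl},\quad w_l\mapsto w_j-2w_i+a_{jl}+\theta_{jl}.
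\end{cases}\label{AdPK}
\end{align}
Variables that are not listed are fixed.

A \emph{degree} is a grading of $\W$ given by an integer-valued additive
function of $\alpha$. The corresponding completion is the ring of series
$\sum_{n\ge n_0}X_n$ with $X_n\in\W$ of degree $n$. Call $X\in\W$
\emph{positive} if all its monomials have positive degree. A product of
dilogarithms and their inverses with positive arguments lies in the completion.
When it is multiplied out, each monomial receives finitely many contributions.
So the product is a well-defined formal Laurent series, and it is the same series
for every degree that makes the arguments positive.

Let $\deg$ be the degree with $\deg u_1=2$, $\deg u_2=\deg u_4=1$, and value $0$
on all other variables. The seven maps \eqref{AdP}, \eqref{AdPK} preserve it.

\begin{lemma}\label{le:deg}
There is a degree $\deg'$ for which all arguments in the two dilogarithm parts of
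\eqref{3dre} are positive.
\end{lemma}

\begin{proof}
All arguments in \eqref{R} and \eqref{K} are positive for $\deg$, except
$\e^{z_2}$ and $\e^{z_4}$. These have degree $0$ and $u$-parts $u_j\pm u_l$. The
monomial factors standing to the left of the three $K$'s turn $(j,l)$ into
$(3,6),(6,9),(3,6)$ on the left side of \eqref{3dre}, and into
$(6,9),(3,6),(6,9)$ on the right side. Let $\delta$ be the degree with
$\delta(u_3)=2$, $\delta(u_6)=1$ and value $0$ on the other variables. Then
$\deg'=n\deg+\delta$ works for large $n$.
\end{proof}

\subsection{Three identities}

Part (i) below is due to Sch\"utzenberger \cite{Sch}. For doubly laced identities
such as (ii) see \cite[App.~A]{Ip}, and for the $sl_2$ case of (iii) see
\cite[\S5.1]{MV}.

\begin{lemma}\label{le:Psi}
Let $U,V\in\W$ be positive and let $Z,Z_\pm\in\W$.
\begin{itemize}
\item[(i)] If $UV=q^2VU$, then $\Psi_q(U+V)=\Psi_q(V)\Psi_q(U)$.
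\item[(ii)] If $UV=q^4VU$, then
$\Psi_q(U+V)=\Psi_q(V)\Psi_{q^2}(q^2VU)\Psi_q(U)$.
\item[(iii)] If $[U,Z]=(q-q^{-1})(Z_+-Z_-)$ and $UZ_\pm=q^{\pm2}Z_\pm U$, then
\[
\Psi_q(U)(Z+Z_-)=(Z+Z_+)\Psi_q(U).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The series $\Psi_q(U+V)$ is the only power series in $U,V$ with constant term $1$
that is multiplied on the left by $1+qU+qV$ under $(U,V)\mapsto(q^2U,q^2V)$. The
right side of (i) has this property because $U\Psi_q(V)=\Psi_q(V)(1+qV)U$.

For (ii), put $\Phi=\Psi_{q^2}(q^2VU)$. By \eqref{Psi} we have
$U\Phi=(1+q^4VU)\Phi U$ and $U\Psi_q(V)=\Psi_q(V)(1+qV)(1+q^3V)U$. Hence the
rescaled right side is
\begin{align*}
\Psi_q(V)(1+qV)(1+q^4VU)\Phi\,(1+qU)\Psi_q(U)
&=\Psi_q(V)(1+qV)\bigl(1+q(1+q^3V)U\bigr)\Phi\,\Psi_q(U)\\
&=(1+qV+qU)\Psi_q(V)\Phi\,\Psi_q(U).
\end{align*}

For (iii), summing a geometric series gives
$[U^n,Z]=-q^{-1}(1-q^{2n})(Z_+U^{n-1}-U^{n-1}Z_-)$. Therefore
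$[\Psi_q(U),Z]=Z_+\Psi_q(U)-\Psi_q(U)Z_-$.
\end{proof}

When $[\alpha,\beta]=4\hbar$, part (iii) with $q^2$ in place of $q$ yields
\begin{equation}\label{conj}
\Psi_{q^2}(\e^\alpha)\,\e^\beta\,\Psi_{q^2}(\e^\alpha)^{-1}
=\e^\beta+\e^{\alpha+\beta},\qquad
\Psi_{q^2}(\e^\beta)^{-1}\e^\alpha\,\Psi_{q^2}(\e^\beta)
=\e^\alpha+\e^{\alpha+\beta}.
\end{equation}

\section{Reduction to the operators without parameters}\label{sec:gauge}

Let $\ve_1,\ve_2,\ve_3$ be orthonormal, and label the sites by the positive roots
of $C_3$:
\[
(\beta_1,\ldots,\beta_9)=(\ve_1-\ve_2,\ \ve_1-\ve_3,\ 2\ve_1,\ \ve_2-\ve_3,\
\ve_1+\ve_2,\ 2\ve_2,\ \ve_1+\ve_3,\ \ve_2+\ve_3,\ 2\ve_3).
\]
Then
\begin{equation}\label{root}
\beta_j=\beta_i+\beta_k\ \text{ for }R_{ijk}\text{ and }K_{ijkl},\qquad
\beta_l=\beta_k-\beta_i\ \text{ for }K_{ijkl}.
\end{equation}
To a word $o$ made of distinct sites we attach a twist in the manner of
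Reshetikhin \cite{R90},
\[
g(o)=\exp\Bigl(\frac1{2\hbar}\sum_{m\text{ before }n\text{ in }o}
\frac{(\beta_m,\beta_n)}{\gamma_m\gamma_n}(\theta_mu_n-\theta_nu_m)\Bigr)\in N.
\]
Let $g_*\in N$ be the exponential of a linear form such that $\Ad(g_*)$ adds
$e_m/2$ to $u_m$ and $\gamma_m(a_m+c_m)/4$ to $w_m$. Write $O_I$ for the operator
in \eqref{3dre} with index word $I$. A superscript $0$ means that all parameters
are set to zero. The identities between operators in this section hold factor by
factor once the monomial parts are moved to the right, so no series is
rearranged.

\begin{lemma}\label{le:loc}
For each of the seven words $I$ there is $\nu_I\in\C^\times$ with
$g_*^{-1}O_I\,g_*=\nu_I\,g(I)\,O^0_I\,g(I)$.
\end{lemma}

\begin{proof}
Put $\lambda=\frac12\sum_{r=1}^3(c_{3r}-a_{3r})\ve_r$. The last line of
\eqref{cd} says that $c_m=(\lambda,\beta_m)$ whenever $\gamma_m=1$. Hence
$c_j=c_i+c_k$ for each $R_{ijk}$. By this and \eqref{cd}, $\Ad(g_*^{-1})$ sends
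\[
y_m\mapsto2u_m,\qquad z_1\mapsto z_1^0-\theta_{ik},\qquad
z_2\mapsto z_2^0-\theta_{jl},
\]
and the monomial part of $g_*^{-1}O_Ig_*$ acts by \eqref{AdP} or \eqref{AdPK}
with $e_{jk},e_{jl},a_{jl}$ deleted.

On the other side, $\Ad(g(I))$ fixes $u_m$ and adds $s_m$ to $w_m$, where
\[
(s_i,s_j,s_k)=\tfrac12(-\theta_{jk},\theta_{ik},-\theta_{ij})\ \text{ for }R,
\qquad
(s_i,s_j,s_k,s_l)=(-\tfrac12\theta_{jl},\theta_{ik},\tfrac12\theta_{jl},
-\theta_{ik})\ \text{ for }K.
\]
It therefore adds $-\theta_{ik}$ to $z_1^0$ and $-\theta_{jl}$ to $z_2^0$, so the
dilogarithms agree by \eqref{z}. Applying this shift before and after the
parameter-free map \eqref{AdP} or \eqref{AdPK} produces exactly the
$\theta$-terms displayed there. So the two monomial parts have the same adjoint
action. Each of them is the monomial part of $O_I^0$ times the exponential of an
affine form. Such an exponential acts trivially only if it is a scalar.
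\end{proof}

\begin{proposition}\label{pr:zero}
It suffices to prove Theorem \ref{th:main} when all parameters are zero.
\end{proposition}

\begin{proof}
Let $I_1,\ldots,I_7$ be the index words on the left of \eqref{3dre}, and let
$o_0,\ldots,o_7$ be the words
\begin{gather*}
[124]356789,\quad 42[1356]789,\quad 42653[178]9,\quad 46[258]3791,\\
4685[2379]1,\quad [4689]57321,\quad 986[457]321,\quad 987654321.
\end{gather*}
One obtains $o_p$ from $o_{p-1}$ by reversing the block $I_p$ and then swapping
some neighbours with orthogonal roots. Such swaps do not change $g$. Thus
$g_p=g(o_p)$ satisfies
\[
g_{p-1}=g(I_p)h_p,\qquad g_p=g(I_p)^{-1}h_p,\qquad g_7=g_0^{-1},
\]
where $h_p$ collects the pairs that are not contained in $I_p$. Since $I_p$ is a
block, its variables enter $h_p$ only through a sum
$\sum_{m\in I_p}(\mu,\beta_m)u_m/\gamma_m$ for some vector $\mu$. By
\eqref{root}, this sum commutes with the $u_m$, with $z_1^0$, with $z_2^0$ in the
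case of $K$, and with the monomial part of $O^0_{I_p}$. So $h_p$ commutes with
$O^0_{I_p}$, and
\[
g(I_p)\,O^0_{I_p}\,g(I_p)=g_{p-1}\,O^0_{I_p}\,g_p^{-1}
=g_p^{-1}\,O^0_{I_p}\,g_{p-1}.
\]
Apply Lemma \ref{le:loc}, using the middle expression on the left of \eqref{3dre}
and the last one on the right. Both products telescope. Each side $X$ of
\eqref{3dre} equals $\nu_{I_1}\cdots\nu_{I_7}\,g_*g_0\,X^0\,g_0g_*^{-1}$. The
claim follows, since $\Ad(g_*g_0)$ only rescales the monomials of $\W$.
\end{proof}

From now on all parameters are zero.

\section{$R$- and $K$-operators from $U_q(sl_2)$}\label{sec:sl2}

\subsection{Triples}

Put $q_m=q^{\gamma_m}$ and
\[
\kappa_m=\e^{u_m},\qquad t_m=\e^{-w_m},\qquad x_m=\e^{u_m+w_m},\qquad
\partial_m=x_m+\e^{w_m-u_m}.
\]
At the site $m$ these satisfy
\begin{equation}\label{osc}
\begin{gathered}
\kappa t=q_m^{-1}t\kappa,\qquad \kappa x=q_mx\kappa,\qquad
\kappa\partial=q_m\partial\kappa,\qquad tx=q_mxt,\\
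t\partial=q_m^{1/2}\kappa+q_m^{-1/2}\kappa^{-1},\qquad
\partial t=q_m^{-1/2}\kappa+q_m^{1/2}\kappa^{-1},\\
x^{-1}\partial=1+q_m^{-1}\kappa^{-2},\qquad \partial x^{-1}=1+q_m\kappa^{-2}.
\end{gathered}
\end{equation}
A \emph{triple} $T=(E,F,H)$ consists of $E,F\in\W$ and an integer combination
$H$ of the $u_m$ such that
\[
[H,E]=-2\hbar E,\qquad [H,F]=2\hbar F,\qquad [E,F]=(q-q^{-1})(\e^H-\e^{-H}).
\]
For triples on disjoint sets of sites define the associative product
\[
T*T'=(E+\e^HE',\ F'+\e^{-H'}F,\ H+H').
\]
For distinct sites with $(\gamma_j,\gamma_k)=(1,1)$ and
$(\gamma_j,\gamma_k,\gamma_l)=(2,1,2)$, respectively, set
\begin{align*}
E_{jk}&=t_j\partial_k,& T_{jk}&=(E_{jk},E_{kj},u_j-u_k),\\
E_{jkl}&=t_j\partial_k+\kappa_jx_k^{-1}\partial_l,&
T_{jkl}&=(E_{jkl},E_{lkj},u_j-u_l).
\end{align*}
The first is the usual $q$-oscillator realization of $U_q(sl_2)$ \cite{H90}.

\begin{lemma}
$T_{jk}$, $T_{jkl}$ and $T*T'$ are triples.
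\end{lemma}

\begin{proof}
Only the relation for $[E,F]$ needs comment. For $T_{jk}$ it follows from the
second line of \eqref{osc}. In $[E_{jkl},E_{lkj}]$ the two first terms commute,
and so do the two second terms. One cross term is
\[
[t_j\partial_k,\kappa_lx_k^{-1}\partial_j]
=(q-q^{-1})(\kappa_j-\kappa_j^{-1})\kappa_l
+(q^2-q^{-2})\kappa_j\kappa_l\kappa_k^{-2}.
\]
The other is its negative with $j,l$ interchanged, so the sum is
$(q-q^{-1})(\kappa_j\kappa_l^{-1}-\kappa_j^{-1}\kappa_l)$. For $T*T'$, the
elements $\e^HE'$ and $\e^{-H'}F$ commute. What remains is
$\e^{-H'}[E,F]+\e^H[E',F']$, which has the required value.
\end{proof}

\subsection{Two dilogarithms suffice}

\begin{proposition}\label{pr:two}
Let $X=x_iE_{jk}$, $\eta=\Ad(P_{ijk})$ for $R_{ijk}$, and $X=x_iE_{jkl}$,
$\eta=\Ad(P^K_{ijkl})$ for $K_{ijkl}$. Take any degree for which the arguments in
\eqref{R}, respectively \eqref{K}, are positive. Then $X$ and $\eta X$ are
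positive, and the dilogarithm part of the operator equals
$\Psi_q(X)^{-1}\Psi_q(\eta X)$.
\end{proposition}

\begin{proof}
Without parameters, \eqref{z} reads
\begin{align*}
z_1&=u_i+u_k+w_i-w_j+w_k,& z_2&=u_j+u_l+w_j-2w_k+w_l,\\
z_3&=u_i-u_k+w_i-w_j+w_k,& z_4&=u_j-u_l-w_j+2w_k-w_l,\\
z_5&=u_i-u_k-w_i+w_j-w_k,& z_6&=u_i+u_j-u_k-u_l+w_i-w_k+w_l,\\
&& z_7&=u_i+u_j+u_k-u_l-w_i+w_k-w_l.
\end{align*}

For $R$ we have $X=\e^{z_1}+\e^{z_3}$, $[z_1,z_3]=2\hbar$, $[z_3,z_5]=0$ and
$\eta(z_1,z_3)=(z_5+y_j,z_5)$. Interchange the two middle dilogarithms in
\eqref{R} and apply Lemma \ref{le:Psi}(i) twice.

For $K$ we have $X=X_0+\e^{z_2+z_3}$ with $X_0=\e^{z_1}+\e^{z_3}+\e^{z_6}$, and
\begin{gather*}
\eta(z_1,z_2,z_3,z_6)=(z_7,\ z_2,\ z_4+z_5,\ z_5),\\
[z_1,z_3]=[z_1,z_6]=2\hbar,\qquad [z_3,z_6]=[z_3,z_2]=[z_4,z_5]=4\hbar.
\end{gather*}
In particular $X$ and $\eta X$ are positive. Moreover $z_2$ commutes with
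$z_1,z_6$, and $z_4,z_5$ commute with $z_3,z_6$. So the third to eighth factors
of \eqref{K} can be regrouped as the product of
\begin{align*}
\Psi_q(\e^{z_3})^{-1}\Psi_{q^2}(\e^{z_3+z_6})^{-1}\Psi_q(\e^{z_6})^{-1}
&=\Psi_q(\e^{z_3}+\e^{z_6})^{-1},\\
\Psi_{q^2}(\e^{z_4})\Psi_q(\e^{z_5})\Psi_{q^2}(\e^{z_4})^{-1}
&=\Psi_q\bigl(\eta(\e^{z_3}+\e^{z_6})\bigr),
\end{align*}
where we used Lemma \ref{le:Psi}(ii) and \eqref{conj}. By Lemma \ref{le:Psi}(i)
these absorb $\Psi_q(\e^{z_1})^{-1}$ and $\Psi_q(\e^{z_7})$, respectively. The
dilogarithm part is therefore
\[
\Psi_{q^2}(\e^{z_2})^{-1}\,\Psi_q(X_0)^{-1}\Psi_q(\eta X_0)\,\Psi_{q^2}(\e^{z_2}).
\]
By \eqref{conj} the outer conjugation sends $X_0$ to $X$. Since $\eta z_2=z_2$,
it also sends $\eta X_0$ to $\eta X$.
\end{proof}

Apply Proposition \ref{pr:two} to each factor of \eqref{3dre}, with the degree
$\deg'$ of Lemma \ref{le:deg} pulled back by the monomial factors on its left.
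Each dilogarithm part becomes a product of $14$ dilogarithms. Their arguments are
positive for $\deg$ as well as for $\deg'$, so we may now compute in the
completion $\widehat\W$ for $\deg$.

Let $\Gamma\subset N\rtimes S$ be the subgroup whose adjoint action preserves
$\deg$. We work in the crossed product
$\widehat\W\rtimes\Gamma=\bigoplus_{g\in\Gamma}\widehat\W g$, where
$gX=\Ad(g)(X)\,g$. Equality of the two sides of \eqref{3dre} in this ring means
exactly that both their dilogarithm parts and their monomial parts agree.
Proposition \ref{pr:two} now says
\begin{equation}\label{RKL}
R_{ijk}=L_i(T_{jk})\rho_{jk},\qquad K_{ijkl}=L_i(T_{jkl})\rho_{jl},\qquad
L_i(T):=\Psi_q(x_iE)^{-1}\e^{-Hw_i/\hbar}\,\Psi_q(x_iF).
\end{equation}
Whenever we write $L_i(T)$, we have $i\in\{1,2,4\}$, the triple $T$ lives on
sites $m\succ i$, the elements $x_iE$ and $x_iF$ are positive, and $\deg H=0$. For
$Z$ not involving the site $i$,
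\begin{equation}\label{AdQ}
\Ad(\e^{-Hw_i/\hbar}):\quad u_i\mapsto u_i+H,\qquad w_i\mapsto w_i,\qquad
Z\mapsto t_i^{\,n}Z\quad\text{if }[H,Z]=n\hbar Z.
\end{equation}

\begin{lemma}\label{le:fus}
$L_i(T)L_i(T')=L_i(T*T')$ for triples on disjoint sets of sites.
\end{lemma}

\begin{proof}
The elements $x_iF$ and $x_iE'$ commute. By \eqref{AdQ}, the left side is
\[
\Psi_q(x_iE)^{-1}\Psi_q(x_i\e^HE')^{-1}\,\e^{-(H+H')w_i/\hbar}\,
\Psi_q(x_i\e^{-H'}F)\Psi_q(x_iF').
\]
Apply Lemma \ref{le:Psi}(i) to each of the two pairs.
\end{proof}

\section{3D reflection equation from $U_q(sl_3)$}\label{sec:sl3}

\subsection{$U_q(sl_3)$ on six sites}

Define $T_1=T_{356}*T_{78}$ and $T_2=T_{57}*T_{689}$, and write
$T_r=(E_r,F_r,H_r)$. Explicitly,
\begin{align*}
E_1&=t_3\partial_5+\kappa_3x_5^{-1}\partial_6+\kappa_3\kappa_6^{-1}t_7\partial_8,&
E_2&=t_5\partial_7+\kappa_5\kappa_7^{-1}t_6\partial_8
+\kappa_5\kappa_6\kappa_7^{-1}x_8^{-1}\partial_9,\\
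F_2&=t_9\partial_8+\kappa_9x_8^{-1}\partial_6+\kappa_9\kappa_6^{-1}t_7\partial_5,&
F_1&=t_8\partial_7+\kappa_8\kappa_7^{-1}t_6\partial_5
+\kappa_8\kappa_6\kappa_7^{-1}x_5^{-1}\partial_3,\\
H_1&=u_3-u_6+u_7-u_8,& H_2&=u_5-u_7+u_6-u_9.
\end{align*}
The involution $\pi=\rho_{24}\rho_{39}\rho_{58}$ interchanges $(E_1,F_1,H_1)$
with $(F_2,E_2,-H_2)$, term by term.

\begin{lemma}\label{le:sl3}
For $\{r,s\}=\{1,2\}$ one has
\begin{gather}
[H_r,E_s]=\hbar E_s,\qquad [H_r,F_s]=-\hbar F_s,\qquad [E_r,F_s]=0,\label{mix}\\
E_r^2E_s-(q+q^{-1})E_rE_sE_r+E_sE_r^2=0.\label{serre}
\end{gather}
\end{lemma}

\begin{proof}
The first two relations are read off from the formulas. Let $C_{ab}$ be the
commutator of the $a$th term of $E_r$ with the $b$th term of $F_s$, so that
$C_{ba}=-\Ad(\pi)C_{ab}$. By the first line of \eqref{osc}, the only nonzero
$C_{ab}$ with $a\le b$ is
\begin{align*}
C_{23}&=\kappa_3\kappa_9\kappa_6^{-1}\partial_6t_7\,
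(q^2x_5^{-1}\partial_5-\partial_5x_5^{-1})
=(q^2-1)\kappa_3\kappa_9\kappa_6^{-1}\partial_6t_7&&(r=1),\\
C_{12}&=\kappa_8t_6\kappa_7^{-1}\partial_7\,(q\,t_5\partial_5-\partial_5t_5)
=(q^{3/2}-q^{-1/2})\kappa_5\kappa_8t_6\kappa_7^{-1}\partial_7&&(r=2).
\end{align*}
Both are fixed by $\pi$, hence $[E_r,F_s]=0$.

The Serre relation follows by the standard nilpotency argument. Put $S_0=E_s$ and
$S_{n+1}=E_rS_n-q^{1-2n}S_nE_r$, so that \eqref{serre} says $S_2=0$. Induction on
$n\ge1$ gives
\begin{equation}\label{Sn}
\e^{H_r}S_n=q^{1-2n}S_n\e^{H_r},\qquad
[S_n,F_r]=(q^n-q^{-n})(q^{2-n}-q^{n-2})\,S_{n-1}\e^{-H_r};
\end{equation}
the step from $n$ to $n+1$ adds $(q-q^{-1})(q^{1-2n}-q^{2n-1})$ to the last
coefficient.

Let the variables of the six sites act on Laurent polynomials in the $t_m$, with
$t_m$ acting by multiplication and
$\kappa_mt^{\mathbf n}=\sqrt{-1}\,q_m^{-n_m-1/2}t^{\mathbf n}$. By \eqref{osc},
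$\partial_m$ kills the monomials with $n_m=0$. So $E_1,E_2,F_1,F_2$ preserve the
finite-dimensional space of homogeneous polynomials of any given degree. On this
space $\e^{H_r}$ is diagonal and invertible, and $S_n$ multiplies its eigenvalues
by $q^{1-2n}$. Thus $S_n$ vanishes there for large $n$. The last coefficient in
\eqref{Sn} is nonzero for $n\ge3$, so $S_2$ vanishes there too.

Finally, write $S_2=\sum_{\mathbf n}t^{\mathbf n}\varphi_{\mathbf n}(\kappa)$.
Since $S_2$ kills all polynomials, each Laurent polynomial $\varphi_{\mathbf n}$
vanishes on a product of six infinite sets. Hence $S_2=0$.
\end{proof}

\subsection{The intertwining relation}

Write $T_{24}*T_1=(E,F,H)$ and $T_2*T_{24}=(E',F',H')$, that is,
\begin{align*}
E&=t_2\partial_4+\e^{u_2-u_4}E_1,& F&=F_1+\e^{-H_1}t_4\partial_2,&
H&=u_2-u_4+H_1,\\
E'&=E_2+\e^{H_2}t_2\partial_4,& F'&=t_4\partial_2+\e^{u_4-u_2}F_2,&
H'&=u_2-u_4+H_2.
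\end{align*}

\begin{proposition}\label{pr:int}
The operator $M=L_4(T_2)L_2(T_1)$ satisfies
\[
EM=ME',\qquad FM=MF',\qquad \e^{-Hw_1/\hbar}M=M\e^{-H'w_1/\hbar}.
\]
\end{proposition}

\begin{proof}
Set $Q_4=\e^{-H_2w_4/\hbar}$, $Q_2=\e^{-H_1w_2/\hbar}$, $C=x_4E_2$ and
$D=x_2t_4E_1$. The elements $x_4F_2$ and $x_2E_1$ commute, so \eqref{AdQ} gives
\begin{equation}\label{M}
M=\Psi_q(C)^{-1}\Psi_q(D)^{-1}\cdot Q_4\cdot\Psi_q(x_4F_2)\cdot Q_2\cdot
\Psi_q(x_2F_1).
\end{equation}
We move $E$ to the right through these five factors.

\smallskip
\emph{The first factor.} Put
\[
A=t_2x_4,\qquad Z=t_2\e^{w_4-u_4},\qquad B=\e^{u_2-u_4}E_1,\qquad
B'=t_2t_4^{-2}E_2,
\]
so that $E=A+Z+B$. The element $A$ commutes with $C$ and $D$. Next,
\[
CZ=q^2ZC=qB',\qquad ZD=q^2DZ=qB,\qquad [C,B]=[B',D]=\e^{u_2+w_4}Y,
\]
where $Y=q^{1/2}E_2E_1-q^{-1/2}E_1E_2$. The Serre relations say $E_2Y=qYE_2$ and
$YE_1=qE_1Y$. With $V=\e^{u_2+w_4}Y/(q-q^{-1})$ we therefore have
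\begin{align*}
[C,Z+B]&=(q-q^{-1})(B'+V),& C(B'+V)&=q^2(B'+V)C,\\
[D,Z+B']&=-(q-q^{-1})(B+V),& D(B+V)&=q^{-2}(B+V)D.
\end{align*}
Two applications of Lemma \ref{le:Psi}(iii) give
\[
\Psi_q(D)\Psi_q(C)(Z+B)=\Psi_q(D)(Z+B+B'+V)\Psi_q(C)=(Z+B')\Psi_q(D)\Psi_q(C).
\]
So on passing the first factor, $E$ becomes
$A+Z+B'=t_2(x_4+\e^{w_4-u_4}+t_4^{-2}E_2)$.

\smallskip
\emph{The other four factors.} By \eqref{AdQ}, passing $Q_4$ turns this into
\[
t_2(\e^{-H_2}x_4+\e^{H_2}\e^{w_4-u_4}+E_2).
\]
The middle term commutes with $x_4F_2$. To the other two we apply Lemma
\ref{le:Psi}(iii), with $x_4F_2$, $E_2$, $\e^{\mp H_2}x_4$ in the roles of $U$,
$Z$, $Z_\pm$. Its hypotheses are the relations of the triple $T_2$. Thus passing
$\Psi_q(x_4F_2)$ gives $t_2(\e^{H_2}\partial_4+E_2)$. Passing $Q_2$ then gives
$E'$, which commutes with $x_2F_1$ by \eqref{mix}. This proves $EM=ME'$.

\smallskip
\emph{The relations for $F$ and $H$.} Replacing a triple $(E_r,F_r,H_r)$ by
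$(F_r,E_r,-H_r)$ inverts $L_i$. Hence conjugation by $\pi$ sends $M,E,E'$ to
$M^{-1},F',F$, and it turns $EM=ME'$ into $MF'=FM$.

By \eqref{mix}, $H$ commutes with $C$ and $D$. Passing $Q_4$ turns it into
$H+H_2$, which commutes with $x_4F_2$. Passing $Q_2$ turns this into $H'$, which
commutes with $x_2F_1$. Since $w_1$ commutes with everything in \eqref{M}, the
last relation follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Well-definedness follows from Lemma \ref{le:deg}. By Proposition \ref{pr:zero}
and \S\ref{sec:sl2}, it remains to prove \eqref{3dre} for the operators
\eqref{RKL} in $\widehat\W\rtimes\Gamma$. Put
\[
\sigma_1=\rho_{24}\rho_{36}\rho_{78},\qquad \sigma_2=\rho_{39}\rho_{58},\qquad
\sigma_4=\rho_{57}\rho_{69},\qquad\text{so that}\quad
\sigma_1\sigma_2\sigma_4=\sigma_4\sigma_2\sigma_1=\pi.
\]
Group the factors of \eqref{3dre} by their first index using Lemma \ref{le:fus},
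and move the permutations to the right. The left side becomes
\begin{align*}
&L_1(T_{24}*T_{356}*T_{78})\sigma_1\cdot L_2(T_{58}*T_{379})\sigma_2\cdot
L_4(T_{689}*T_{57})\sigma_4\\
&\qquad=L_1(T_{24}*T_1)\,L_4(T_2)\,L_2(T_1)\,\pi,
\end{align*}
and the right side becomes
\begin{align*}
&L_4(T_{57}*T_{689})\sigma_4\cdot L_2(T_{379}*T_{58})\sigma_2\cdot
L_1(T_{78}*T_{356}*T_{24})\sigma_1\\
&\qquad=L_4(T_2)\,L_2(T_1)\,L_1(T_2*T_{24})\,\pi.
\end{align*}
So \eqref{3dre} is equivalent to \eqref{LM}, which reads
\[
\Psi_q(x_1E)^{-1}\e^{-Hw_1/\hbar}\,\Psi_q(x_1F)\,M
=M\,\Psi_q(x_1E')^{-1}\e^{-H'w_1/\hbar}\,\Psi_q(x_1F').
\]
As $x_1$ commutes with $M$, this follows from Proposition \ref{pr:int}, one
factor at a time. \qed

\begin{thebibliography}{99}

\bibitem{BV} A.~Bytsko and A.~Volkov,
\emph{Tetrahedron equation, Weyl group, and quantum dilogarithm},
Lett. Math. Phys. \textbf{105} (2015), 45--61; arXiv:1407.5658.

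\bibitem{FrG} C.~Fronsdal and A.~Galindo,
\emph{The dual of a quantum group},
Lett. Math. Phys. \textbf{27} (1993), 59--71.

\bibitem{H90} T.~Hayashi,
\emph{$q$-analogues of Clifford and Weyl algebras: spinor and oscillator
representations of quantum enveloping algebras},
Comm. Math. Phys. \textbf{127} (1990), 129--144.

\bibitem{IK} R.~Inoue and A.~Kuniba,
\emph{Solutions of 3D reflection equation from quantum cluster algebra associated
with symmetric butterfly quiver}, arXiv:2512.22004.

\bibitem{IKSTY} R.~Inoue, A.~Kuniba, X.~Sun, Y.~Terashima and J.~Yagi,
\emph{Solutions of tetrahedron equation from quantum cluster algebra associated
with symmetric butterfly quiver},
SIGMA \textbf{20} (2024), 113; arXiv:2403.08814.

\bibitem{IKT} R.~Inoue, A.~Kuniba and Y.~Terashima,
\emph{Quantum cluster algebras and 3D integrability: tetrahedron and 3D
reflection equations}, arXiv:2310.14493.

\bibitem{Ip} I.~C.~H.~Ip,
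\emph{Cluster realization of $U_q(\mathfrak g)$ and factorization of the
universal $R$-matrix}, arXiv:1612.05641.

\bibitem{IK97} A.~P.~Isaev and P.~P.~Kulish,
\emph{Tetrahedron reflection equations},
Modern Phys. Lett. A \textbf{12} (1997), 427--437.

\bibitem{KaV} R.~M.~Kashaev and A.~Yu.~Volkov,
\emph{From the tetrahedron equation to universal $R$-matrices},
Amer. Math. Soc. Transl. Ser.~2 \textbf{201} (2000), 79--89.

\bibitem{KO12} A.~Kuniba and M.~Okado,
\emph{Tetrahedron and 3D reflection equations from quantized algebra of
functions}, J. Phys. A \textbf{45} (2012), 465206; arXiv:1208.1586.

\bibitem{KOY} A.~Kuniba, M.~Okado and Y.~Yamada,
\emph{A common structure in PBW bases of the nilpotent subalgebra of
$U_q(\mathfrak g)$ and quantized algebra of functions},
SIGMA \textbf{9} (2013), 049; arXiv:1302.6298.

\bibitem{MV} A.~Morozov and L.~Vinet,
\emph{Free-field representation of group element for simple quantum groups},
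arXiv:hep-th/9409093.

\bibitem{R90} N.~Reshetikhin,
\emph{Multiparameter quantum groups and twisted quasitriangular Hopf algebras},
Lett. Math. Phys. \textbf{20} (1990), 331--335.

\bibitem{SS} G.~Schrader and A.~Shapiro,
\emph{A cluster realization of $U_q(\mathfrak{sl}_n)$ from quantum character
varieties}, Invent. Math. \textbf{216} (2019), 799--846.

\bibitem{Sch} M.-P.~Sch\"utzenberger,
\emph{Une interpr\'etation de certaines solutions de l'\'equation fonctionnelle
$F(x+y)=F(x)F(y)$}, C. R. Acad. Sci. Paris \textbf{236} (1953), 352--353.

\bibitem{S08} S.~M.~Sergeev,
\emph{Tetrahedron equations and nilpotent subalgebras of $U_q(sl_n)$},
arXiv:0707.4029.

\bibitem{Z80} A.~B.~Zamolodchikov,
\emph{Tetrahedra equations and integrable systems in three-dimensional space},
Soviet Phys. JETP \textbf{52} (1980), 325--336.

\end{thebibliography}

\end{document}
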